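\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bn}{\boldsymbol{m}}

\begin{document}

\title[Formality of Koszul brackets by rescaling]{Formality of Koszul brackets by rescaling along the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
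We give an elementary proof of the Fiorenza--Manetti formality theorem for Koszul brackets. The hypotheses of the theorem are preserved when an algebra $A$ with an operator $\bi$ is replaced by $A[t,dt]$ with the operator $t\bi$. Evaluation at $t=1$ and at $t=0$ then gives strict quasi-isomorphisms of differential Gerstenhaber algebras onto $A$, carrying respectively the Koszul bracket and the zero bracket. We also recover the versions for subcomplexes and the application to holomorphic Poisson manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

A Poisson bivector $\pi$ on a manifold determines a Lie bracket on the shifted de Rham complex, introduced by Koszul \cite{Koszul}. It measures how far the operator $\bl_\pi=[\bi_\pi,d]$ is from being a derivation, where $\bi_\pi$ is contraction with $\pi$. Sharygin and Talalaev \cite{ST} proved that the resulting differential graded Lie algebra (DGLA) is formal, with abelian cohomology.

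Fiorenza and Manetti \cite[Theorem 4.3]{FM} found the algebraic statement behind this fact. Let $(A,d)$ be a differential graded commutative algebra in characteristic $0$, let $\bi$ be an operator of even degree with $\bi(1)=0$, and put $\bl=[\bi,d]$. If $\bi$ and $[\bl,\bi]$ have order at most two, then $\bl$ generates a Gerstenhaber bracket whose underlying DGLA is homotopy abelian. Their proof translates the order conditions into identities between coderivations of a symmetric coalgebra, exponentiates a coderivation to an $L_\infty$-isomorphism, and returns to DGLAs through the bar-cobar resolution.

Several other approaches are available. Differential Batalin--Vilkovisky algebras with the degeneration property, and their homotopy analogues, are homotopy abelian. This is proved with $L_\infty$ minimal models in \cite{KKP,BL}, and with the formality of the operad of moduli spaces of stable rational curves in \cite{CH}. Iacono \cite{Iacono} treats the case $\bl^2=0$ within DGLAs, using Cartan homotopies and homotopy fibres. For Poisson manifolds there is also a proof through Dirac structures \cite{GMS}. Finally, when $\bi$ has degree $-2$ and $[\bl,\bi]=0$, Guan and Muro \cite{GM} show that the operad governing $(A,d,\bi)$ is quasi-isomorphic to the commutative operad, so that the whole Gerstenhaber structure is trivial up to quasi-isomorphism.

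In this paper we write down the quasi-isomorphisms directly. On the algebra $A[t,dt]$, the operator $t\bi$ satisfies the same hypotheses as $\bi$, because
\[ [t\bi,d]=t\bl-dt\,\bi,\qquad [\,t\bl-dt\,\bi,\;t\bi\,]=t^2[\bl,\bi].\]
It therefore defines a Gerstenhaber bracket on $A[t,dt]$, which specializes to the bracket of $A$ at $t=1$ and to zero at $t=0$. Both specializations are quasi-isomorphisms, and the theorem follows. The complete proof consists of Lemma~\ref{lem.koszul} and Theorem~\ref{thm.main}, and uses only graded commutators and the polynomial Poincar\'e lemma. Since the two maps preserve products, it also gives the Gerstenhaber statement of \cite{GM} under the weaker hypotheses of \cite{FM}. The rest of the paper obtains the other results of \cite{FM} from the same construction: those on subcomplexes, the formality criterion for bilinear maps, and the extension of Hitchin's theorem \cite{Hitchin}.

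The ingredients are classical. Lemma~\ref{lem.koszul} is essentially Koszul's, and we prove it by the usual calculus of derived brackets \cite{Koszul,KS}. Homotopies parametrized by $\K[t,dt]$ go back to Sullivan \cite{Sullivan}. Their use in place of gauge transformations is familiar from \cite{SS}, and families of homotopy algebras over the forms on an interval are the pseudo-isotopies of \cite{Fukaya}. The observation made here, which we have not seen elsewhere, is that the family defined by $t\bi$ is a strict Gerstenhaber algebra and an instance of the very construction under study.

\subsection*{Conventions and notation}
We work over a field $\K$ of characteristic $0$. Differentials have degree $1$, commutative algebras are unital, $\bar a$ is the degree of $a$, and $V[n]^p=V^{n+p}$. A bracket without subscript between operators is their graded commutator. A DGLA is \emph{homotopy abelian} if a zigzag of quasi-isomorphisms of DGLAs joins it to one with zero bracket. Such a DGLA is formal: its cohomology is abelian, and every complex of vector spaces is quasi-isomorphic to its cohomology.

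We write $\K[t,dt]=\K[t]\oplus\K[t]dt$ for the polynomial de Rham algebra of the affine line. For a complex $V$ we put $V[t,dt]=\K[t,dt]\otimes V$, and denote its total differential again by $d$. Linear and multilinear maps on $V$ are extended $\K[t,dt]$-linearly, with the Koszul sign rule. For $s\in\K$ there is an evaluation map
\[ e_s\colon V[t,dt]\to V,\qquad t\mapsto s,\quad dt\mapsto 0.\]
As every polynomial has a primitive, $H^*(\K[t,dt])=\K$ and the inclusion $V\subset V[t,dt]$ is a quasi-isomorphism. Hence its left inverse $e_s$ is a quasi-isomorphism too.

\section{Review of second order operators and their brackets}

Let $(A,d)$ be a differential graded commutative algebra. We identify $a\in A$ with the operator of left multiplication by $a$, so that $[a,b]=0$ and $[d,a]=da$. An operator $f$ has \emph{order at most two}, written $f\in\Diff_2(A)$, if
\[ [[[f,a],b],c]=0\qquad\text{for all }a,b,c\in A.\]
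In this case $[[f,a],b]$ commutes with all multiplications, so it is the multiplication by its value at $1$. Applying $[d,-]$ to the displayed identity shows that $[d,f]\in\Diff_2(A)$ as well.

A \emph{differential Gerstenhaber algebra} structure on $(A,d)$ is a bracket of odd degree $1-2k$ which makes $(A[2k-1],d)$ a DGLA and satisfies the Poisson identity, that is, the bracket with any fixed element is a graded derivation of the product.

\begin{definition}\label{def.admissible}
Let $\bi\colon A\to A$ be a linear map of degree $-2k$ and put $\bl=[\bi,d]$. We call $\bi$ \emph{admissible} if $\bi(1)=0$ and both $\bi$ and $[\bl,\bi]$ belong to $\Diff_2(A)$. Its \emph{Koszul bracket} is
\begin{equation}\label{eq.bracket}
[a,b]_{\bl}=(-1)^{\bar a}\bigl(\bl(ab)-\bl(a)b\bigr)-a\,\bl(b).
\end{equation}
\end{definition}

These are exactly the hypotheses of \cite[Theorem 4.3]{FM}.

\begin{example}\label{ex.poisson}
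Let $A_X$ be the de Rham algebra of a manifold $X$ with a Poisson bivector $\pi$. Locally $\bi_\pi$ is a sum of compositions of two derivations, so it has order at most two. Cartan's formula gives $[\bl_\pi,\bi_\pi]=\bi_{[\pi,\pi]_{SN}}=0$, where $[\,,\,]_{SN}$ is the Schouten--Nijenhuis bracket. Thus $\bi_\pi$ is admissible, with $k=1$. We write $[\,,\,]_\pi$ for its bracket.
\end{example}

\begin{lemma}\label{lem.koszul}
If $\bi$ is admissible, then $(A,d,\cdot,[\,,\,]_{\bl})$ is a differential Gerstenhaber algebra.
\end{lemma}

\begin{proof}
From $\bl=-[d,\bi]$ we get $\bl(1)=0$, $[d,\bl]=0$ and
\begin{equation}\label{eq.square}
[d,[\bl,\bi]]=[\bl,\bl]=2\bl^2.
\end{equation}
Hence $\bl$ and $\bl^2$ belong to $\Diff_2(A)$. Put $H_a=(-1)^{\bar a}[\bl,a]$. The operator $[H_a,b]$ is the multiplication by its value at $1$, and this value is \eqref{eq.bracket}:
\[ [a,b]_{\bl}=[H_a,b].\]
The Poisson identity holds because $[H_a,-]$ is a derivation for the composition of operators. Skew-symmetry in $A[2k-1]$ follows from $[[\bl,a],b]=(-1)^{\bar a\,\bar b}[[\bl,b],a]$, and the Leibniz rule for $d$ follows from $[d,H_a]=H_{da}$. Finally, $[\bl,H_a]=(-1)^{\bar a}[\bl^2,a]$, and so
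\begin{equation}\label{eq.jacobi}
H_{[a,b]_{\bl}}=(-1)^{\bar a+\bar b+1}[\bl,[H_a,b]]=[H_a,H_b]-(-1)^{\bar b}[[\bl^2,a],b].
\end{equation}
Take the commutator with $c\in A$. The last term disappears, since $\bl^2\in\Diff_2(A)$, and what remains is the Jacobi identity
\[ [[a,b]_{\bl},c]_{\bl}=[a,[b,c]_{\bl}]_{\bl}-(-1)^{(\bar a+1)(\bar b+1)}[b,[a,c]_{\bl}]_{\bl}.\qedhere\]
\end{proof}

\section{Formality by rescaling}

Throughout this section $\bi$ is an admissible operator of degree $-2k$ on $(A,d)$, and $\bl=[\bi,d]$.

\begin{theorem}\label{thm.main}
The operator $\bj=t\bi$ is admissible on $A[t,dt]$. With $\bn=[\bj,d]$, the evaluation maps
\[ (A,d,\cdot,0)\xleftarrow{\;e_0\;}(A[t,dt],d,\cdot,[\,,\,]_{\bn})\xrightarrow{\;e_1\;}(A,d,\cdot,[\,,\,]_{\bl})\]
are quasi-isomorphisms of differential Gerstenhaber algebras. In particular, the DGLA $(A[2k-1],d,[\,,\,]_{\bl})$ is homotopy abelian, hence formal. If moreover $\bl^2=0$, then $(A,d,\cdot,[\,,\,]_{\bl},\bl)$ is a Batalin--Vilkovisky algebra.
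\end{theorem}

\begin{proof}
We have $\bj(1)=0$ and $\bn=t\bl-dt\,\bi$. Since $\bi$ is even, $[\bi,\bi]=0$, and therefore
\[ [\bn,\bj]=t^2[\bl,\bi]-t\,dt\,[\bi,\bi]=t^2[\bl,\bi].\]
For $\omega,\eta\in\K[t,dt]$, $a\in A$ and an operator $f$ on $A$ we have $[\omega f,\eta a]=\pm\,\omega\eta[f,a]$. Thus $\omega f$ has order at most two whenever $f$ does. This applies to $\bj$ and to $[\bn,\bj]$, so $\bj$ is admissible. By Lemma~\ref{lem.koszul}, all three terms of the diagram are differential Gerstenhaber algebras.

Each $e_s$ is a quasi-isomorphism of differential graded commutative algebras, and $e_s\circ\bn=s\,\bl\circ e_s$. Formula \eqref{eq.bracket} then gives
\[ e_s[x,y]_{\bn}=s\,[e_sx,e_sy]_{\bl},\]
and we take $s=0$ and $s=1$. The last assertion is the definition of a Batalin--Vilkovisky algebra, as $\bl$ is an odd operator of order at most two with $\bl(1)=0$ and $[d,\bl]=0$.
\end{proof}

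\begin{remark}
The construction explains the hypothesis on $[\bl,\bi]$. For any even $\bi\in\Diff_2(A)$ with $\bi(1)=0$ we have
\[ \bn^2=t^2\bl^2+t\,dt\,[\bl,\bi].\]
By \eqref{eq.square} and \eqref{eq.jacobi}, the bracket $[\,,\,]_{\bn}$ satisfies the Jacobi identity if and only if $[\bl,\bi]\in\Diff_2(A)$. If $[\bl,\bi]=0$, then $\bn^2=0$, and $e_0,e_1$ are quasi-isomorphisms of Batalin--Vilkovisky algebras.
\end{remark}

\begin{example}
For a Poisson manifold, Theorem~\ref{thm.main} and Example~\ref{ex.poisson} give the theorem of Sharygin and Talalaev. The middle term is the algebra of forms on $X\times\mathbb{R}$ which are polynomial in $t$, with the Koszul bracket of the Poisson bivector $t\pi$.
\end{example}

\begin{example}
Let $A_\bullet$ be a cosimplicial differential graded commutative algebra, with admissible operators $\bi_n$ of degree $-2k$ that commute with the structure maps. Its Thom--Whitney totalization is a subalgebra of $\prod_n\Omega_n\otimes A_n$, where $\Omega_n$ is the algebra of polynomial forms on the $n$-simplex. The operator $\prod_n 1\otimes\bi_n$ preserves this subalgebra and is admissible on it. Hence the totalization of the DGLAs $A_n[2k-1]$ is homotopy abelian, which is \cite[Corollary 4.9]{FM}.
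\end{example}

To pass to subcomplexes, consider the bilinear map
\[ R(a,b)=[[\bi,a],b]=\bi(ab)-\bi(a)b-a\,\bi(b).\]
Applying $[d,-]$ to it gives
\begin{equation}\label{eq.boundary}
(-1)^{\bar a}[a,b]_{\bl}=R(da,b)+(-1)^{\bar a}R(a,db)-dR(a,b).
\end{equation}

\begin{corollary}[{\cite[Corollary 4.6]{FM}}]\label{cor.subcomplex}
If $B\subset A$ is a subcomplex with $R(B,B)\subset B$, then $(B[2k-1],d,[\,,\,]_{\bl})$ is a homotopy abelian DGLA.
\end{corollary}

\begin{proof}
The bilinear map attached to $\bj$ is $tR$, which preserves $B[t,dt]$. By \eqref{eq.boundary}, both $B$ and $B[t,dt]$ are closed under the respective brackets. The maps $e_0,e_1$ restrict to quasi-isomorphisms $B[t,dt]\to B$.
\end{proof}

\begin{example}
The corollary applies to $B=\bigoplus_{p\ge p_0}A^p$ for $p_0\ge 2k$. It also applies to the forms on a Poisson manifold $X$ whose pull-back to a coisotropic submanifold $Y$ is zero, and so in particular to Lagrangian submanifolds of symplectic manifolds. Indeed, here $R$ is defined pointwise and is a derivation in each variable. At $y\in Y$, the kernel of $\bigwedge T_y^*X\to\bigwedge T_y^*Y$ is the ideal generated by the conormal space $N$. This ideal is closed under $R$ because $R(N,N)=\bi_\pi(N\wedge N)=0$.
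\end{example}

For subalgebras that are not closed under $R$ we have the following explicit form of \cite[Lemmas 5.1 and 5.2]{FM}.

\begin{corollary}\label{cor.injective}
Let $L$ be a differential graded Lie subalgebra of $M=(A[2k-1],d,[\,,\,]_{\bl})$.
\begin{enumerate}
\item If $H^*(L)\to H^*(M)$ is injective, then $L$ is homotopy abelian.
\item If $H^2(L)\to H^2(M)$ is injective, then every cocycle $x_1\in L^1$ is the first coefficient of a series $x=\sum_{n\ge1}x_nu^n\in L^1[[u]]$ such that $dx+\frac12[x,x]_{\bl}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the DGLA $P=e_1^{-1}(L)\subset A[t,dt][2k-1]$. The morphism $e_1\colon P\to L$ is surjective, and its kernel is the acyclic complex $\ker(e_1\colon A[t,dt]\to A)$, shifted. So it is a quasi-isomorphism, and so is its section, the inclusion of complexes $L\subset P$. It follows that the morphism of DGLAs $e_0\colon P\to (M,d,0)$ induces in cohomology the natural map $H^*(L)\to H^*(M)$.

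(1) Choose a morphism of complexes $p\colon M\to H^*(L)$ that induces a left inverse of this map. Then $pe_0$ is a quasi-isomorphism from $P$ to an abelian DGLA.

(2) We solve the equation in $P$, starting from $y_1=x_1$, and then apply $e_1$. Let $n\ge2$, and suppose that for $y=\sum_{r<n}y_ru^r$ the polynomial $F=dy+\frac12[y,y]_{\bn}$ is divisible by $u^n$. Its coefficient of $u^n$ is $h=\frac12\sum_{r=1}^{n-1}[y_r,y_{n-r}]_{\bn}$. The identity $dF+[y,F]_{\bn}=0$ gives $dh=0$, and $e_0(h)=0$ because $e_0$ kills brackets. As $e_0$ is injective on $H^2(P)$, there is $y_n\in P^1$ with $dy_n=-h$, and the induction continues.
\end{proof}

\section{A formality criterion for bilinear maps}

The proof in \cite{FM} goes through a criterion for complexes without a product. We did not need it above, but it follows from the same rescaling.

Let $(V,d)$ be a complex. For graded symmetric bilinear maps $F,G\colon V\otimes V\to V$ put
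\[ (F\bullet G)(a,b,c)=F(G(a,b),c)+(-1)^{\bar b\,\bar c}F(G(a,c),b)+(-1)^{\bar a(\bar b+\bar c)}F(G(b,c),a).\]
Let $\delta F=d\circ F-(-1)^{\bar F}F\circ d$ be the usual differential on multilinear maps. Since $F\bullet G$ is the composition of $F\circ(G\otimes 1)$ with a sum of permutations,
\[ \delta(F\bullet G)=\delta F\bullet G+(-1)^{\bar F}F\bullet\delta G.\]

\begin{theorem}[{\cite[Theorem 2.2]{FM}}]\label{thm.criterion}
Let $R$ be a graded symmetric bilinear map of degree $-2k$ on $V$, and put $Q=-\delta R$. If $R\bullet Q=Q\bullet R$, then $[a,b]_Q=(-1)^{\bar a}Q(a,b)$ makes $(V[2k-1],d)$ a homotopy abelian DGLA.
\end{theorem}

\begin{proof}
The symmetry of $Q$ and the equation $\delta Q=0$ are the skew-symmetry of the bracket and the Leibniz rule. Moreover $2\,Q\bullet Q=\delta(Q\bullet R-R\bullet Q)=0$. This is the Jacobi identity, because
\[ [[a,b]_Q,c]_Q-[a,[b,c]_Q]_Q+(-1)^{(\bar a+1)(\bar b+1)}[b,[a,c]_Q]_Q=(-1)^{\bar b+1}(Q\bullet Q)(a,b,c).\]
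On $V[t,dt]$ take $R'=tR$, so that $Q'=-\delta R'=tQ-dt\,R$. Then
\[ R'\bullet Q'=t^2R\bullet Q-t\,dt\,R\bullet R=t^2Q\bullet R-t\,dt\,R\bullet R=Q'\bullet R'.\]
By the first part of the proof, $Q'$ also defines a DGLA. The quasi-isomorphisms $e_0$ and $e_1$ send its bracket to $0$ and to $[\,,\,]_Q$.
\end{proof}

\begin{remark}
The statement in \cite{FM} also names an $L_\infty$-isomorphism; for completeness we recall their computation. Regard $d,R,Q$ as coderivations of the reduced symmetric coalgebra on $V[2k]$. The assumptions become $[R,d]=Q$ and $[R,Q]=0$, whence $[R^n,d]=nQR^{n-1}$. Since $R$ is a locally nilpotent coderivation of degree $0$, its exponential is a coalgebra automorphism, and $e^Rd=(d+Q)e^R$. So $e^R$ is an $L_\infty$-isomorphism from the zero bracket to $[\,,\,]_Q$.
\end{remark}

\section{An application to holomorphic Poisson manifolds}

Let $X$ be a compact complex manifold with tangent sheaf $\Theta_X$, and let $\pi\in H^0(X,\bigwedge^2\Theta_X)$ be a Poisson bivector. As in Example~\ref{ex.poisson}, $\bi_\pi$ is admissible on the algebra $A_X$ of complex valued forms. Since $\pi$ is holomorphic, $\bl_\pi=[\bi_\pi,\partial]$ has bidegree $(-1,0)$. Hence, writing $F^p=\bigoplus_{r\ge p}A_X^{r,*}$, the complex $F^1[1]$ is a differential graded Lie subalgebra of $A_X[1]$, and $F^2[1]$ is an ideal in it.

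The anchor map, defined on $(1,0)$-forms by $\pi^{\#}(\alpha)(f)=\bi_\pi(\alpha\wedge\partial f)$, induces a morphism of complexes
\[ \gamma\colon F^1[1]\to (F^1/F^2)[1]=A_X^{0,*}(\Omega^1_X)\xrightarrow{\;\pi^{\#}\;}A_X^{0,*}(\Theta_X)\]
to the Kodaira--Spencer DGLA. It is well known that $\gamma$ preserves brackets. In local coordinates, both brackets are linear over the $d\bar z_i$, and $[\alpha,f]_\pi=\pi^{\#}(\alpha)(f)$ for a $(1,0)$-form $\alpha$ and a smooth function $f$. By the Poisson identity it is enough to consider the forms $dz_i$. For these $[dz_i,dz_j]_\pi=d\{z_i,z_j\}$, with $\{f,g\}=\pi^{\#}(df)(g)$, and the claim is the Jacobi identity for $\{\,,\,\}$.

\begin{theorem}[{\cite[Theorem 5.3]{FM}, extending \cite{Hitchin}}]
Suppose that $H^2(X,\C)\to H^2(X,\Oh_X)$ is surjective, and let $\omega\in F^1$ be a closed $2$-form, for instance a closed $(1,1)$-form. Then $[\gamma(\omega)]\in H^1(X,\Theta_X)$ is the Kodaira--Spencer class of a deformation of $X$ over a disc.
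\end{theorem}

\begin{proof}
The quotient $A_X/F^1$ is the Dolbeault complex of $\Oh_X$. By the long exact sequence in cohomology, the hypothesis says that $H^3(F^1)\to H^3(A_X)$ is injective. Corollary~\ref{cor.injective}(2), with $L=F^1[1]$, gives a formal Maurer--Cartan element $x=\omega u+\cdots$. Its image $\gamma(x)$ is a formal Maurer--Cartan element of the Kodaira--Spencer algebra. By Kuranishi theory \cite{GoMi}, it determines a formal arc in the base of the semiuniversal deformation of $X$, with tangent vector $[\gamma(\omega)]$. Artin's theorem \cite{Artin} states that a formal solution of a system of analytic equations agrees, to any prescribed order, with a convergent one. So there is a convergent arc with the same tangent vector, and we pull back the semiuniversal family along it.
\end{proof}

\end{document}
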